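\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dom}{\mathrm{Dom}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\tail}{\mathrm{tail}}
\newcommand{\Top}{\mathrm{Top}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\OPT}{\mathrm{OPT}}
\newenvironment{cProof}{\begin{proof}[Proof of Claim]}{\end{proof}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}[theorem]

\title{Deterministic EPTAS for $k$-means Clustering\\ with Missing and Corrupted Entries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
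\maketitle

\begin{abstract}
We study $k$-means clustering of $n$ points in $\R^d$, each with at most $\Delta$ missing entries and at most $b$ corrupted entries \emph{whose positions are unknown}. A point pays its squared distance to a center after its $b$ worst coordinates are erased. For $b=0$, Eiben et al.\ gave a randomized $(1+\eps)$-approximation in time $f(k,\eps,\Delta)\,n^2d$, and Cho and Oh reduced the dependence on $n$ to linear. We give a \emph{deterministic} $(1+\eps)$-approximation for \emph{every} $b$, in time $2^{\tilde\Oh(k(\Delta+b+\sqrt{b+1}/\eps))}nd$. Under Gap-ETH, both terms $b$ and $\sqrt b/\eps$ are necessary already for $k=1$.
\end{abstract}

\section{Introduction}

In $k$-means clustering we are given points in $\R^d$ and look for $k$ centers that minimize the total squared distance from the points to their nearest centers. In applications, individual entries of the data are often unusable. Gao, Langberg, and Schulman~\cite{GLS} model a record with at most $\Delta$ blank entries as an axis-parallel affine subspace, a \emph{$\Delta$-point}, whose distance to a center is measured on the remaining coordinates. Eiben, Fomin, Golovach, Lochet, Panolan, and Simonov~\cite{EFGLPS} proved that $k$-means clustering of $\Delta$-points has a randomized $(1+\eps)$-approximation algorithm with running time $2^{\Oh(\frac{\Delta^7k^3}{\eps}\log\frac{k\Delta}{\eps})}n^2d$.

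This model assumes that we are told which entries are unusable. A mistyped value or a faulty reading carries no such mark. We remove the assumption by letting the solution erase up to $b$ further entries of each point. The cost of serving $x$ by a center $c$ becomes
\[
\cost(x,c)=\min_{|E|\le b}\ \sum_{r\in\dom(x)\setminus E}(x_r-c_r)^2,
\]
where $\dom(x)$ is the set of specified coordinates of $x$. We call the resulting problem \emph{$k$-means with $\Delta$ missing and $b$ corrupted entries}. A data object is now a union of up to $\binom db$ affine subspaces, and the subspace in use depends on the center. Even one cluster is nontrivial: for $k=1$ and $\Delta=0$, deciding whether the optimum is zero is the NP-hard \textsc{Closest String} problem.

Our main result is that the more general problem has an approximation scheme that is deterministic and runs in linear time.

\begin{theorem}\label{th:main}
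Let $0<\eps\le1/2$ and $s=\lceil\Delta+b+\sqrt{b+1}/\eps\rceil$. A $(1+\eps)$-approximate solution to $k$-means with $\Delta$ missing and $b$ corrupted entries can be computed deterministically within each of the time bounds
\[
\text{\rm(A)}\quad 2^{\Oh(k(\Delta+\frac{b+1}{\eps})\log(ks))}\,nd
\qquad\text{and}\qquad
\text{\rm(B)}\quad 2^{\Oh(ks\log^3(ks))}\,nd .
\]
\end{theorem}

The next theorem shows that (A) is optimal for fixed $\eps$, $\Delta=0$ and $k$ polynomial in $b$. It also shows that for $k=1$ and $\Delta=0$, the exponent $b+\sqrt b/\eps$ in (B) is optimal up to logarithmic factors.

\begin{theorem}\label{th:lower}
Let $\Delta=0$ and fix a rational $\gamma\ge0$.
\begin{itemize}
\item[\rm(i)] Under ETH, no algorithm decides whether the optimum is zero in time $2^{o(kb\log(kb))}(nd)^{\Oh(1)}$, even if $k=\lceil b^\gamma\rceil$.
\item[\rm(ii)] If $\gamma<2$, then under Gap-ETH no algorithm finds a $(1+\eps)$-approximate solution in time $2^{o(\sqrt b/\eps)}(nd)^{\Oh(1)}$, even if $k=1$ and $b=\Theta(\eps^{-\gamma})$.
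\end{itemize}
\end{theorem}

Thus unknown positions have a real price. The number of missing entries and $1/\eps$ enter the exponent additively, and (ii) rules this out for corrupted entries.

\subsection{Related Work}
Kumar, Sabharwal, and Sen~\cite{KSS} gave a randomized linear-time scheme for ordinary $k$-means. A deterministic scheme with running time $2^{k^2\log^3k/\eps^{\Oh(1)}}(nd)^{\Oh(1)}$ is due to Cohen-Addad, Saulpic, and Schwiegelshohn~\cite{CSS}. Conditional lower bounds in terms of $k/\eps$ appear in~\cite{CKSS,KM}.

For $\Delta$-points, Lee and Schulman~\cite{LS} gave a scheme for $k$-center. The $k$-means result of~\cite{EFGLPS} was improved by Braverman, Jiang, Krauthgamer, and Wu~\cite{BJKW}, whose coresets give time near-linear in $n$, and by Cho and Oh~\cite{CO}, who obtained time $2^{\Oh(\frac{\Delta^4k}{\eps}(\log\frac\Delta\eps+k))}nd$. These $k$-means algorithms are randomized and require $b=0$. In that case our bound (A) has the smaller exponent $\Oh(k(\Delta+\frac1\eps)\log(k(\Delta+\frac1\eps)))$.

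Clustering with corrupted cells is studied in robust statistics, see Farcomeni~\cite{Far}. The distance that ignores the $b$ worst coordinates was used by Har-Peled and Mahabadi~\cite{HM} for nearest neighbor search. We know of no published approximation scheme for $k$-means under it. \textsc{Closest String} with radius $b$ is solvable in time $b^{\Oh(b)}(nd)^{\Oh(1)}$~\cite{GNR}, and this is optimal under ETH by Lokshtanov, Marx, and Saurabh~\cite{LMS}. Their result is the case $\gamma=0$ of Theorem~\ref{th:lower}(i).

\subsection{Overview of the Algorithm}
The algorithm discards half of the points, solves the rest recursively, and improves the answer. Discarding changes costs by a factor that depends only on the parameters. It therefore suffices to turn a solution of cost $\Gamma$ into one of cost $\OPT+\eps\Gamma$ in linear time.

The first obstacle is that one wrong coordinate of a center can make a single point arbitrarily expensive. In Section~\ref{sec:safe} we find a region of \emph{safe} solutions that contains the optimum. We also find weights $\mu_x$, of total not much larger than $\Gamma$, that bound the cost of each point throughout this region. From then on, sets of small weight can be ignored.

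In Section~\ref{sec:improve} we estimate each center from a pairwise independent sample. After the points are grouped into boundedly many types, all relevant samples can be enumerated. Since the erased entries are unknown, the estimate is biased. For a cluster with average cost $R^2$, the bias has $\ell_1$-norm about $\sqrt b\,R$. Guessing its $b/\eps$ largest entries gives (A).

For (B) we guess only the $s$ largest entries, so the remaining ones are at most about $\eps R$. There are too many of them to guess, and ignoring them costs too much. We instead learn, by multiplicative updates, a random vector that serves almost every point nearly as well as the true correction does.

\section{Preliminaries}

We use the real RAM with square roots, and write $[n]=\{1,\dots,n\}$. For $v\in\R^d$ and $I\subseteq[d]$, the vector $v|_I$ is $v$ with the entries outside $I$ set to zero, and $v|_{-I}=v-v|_I$. Absolute values and inequalities of vectors are coordinatewise, and $\|v\|$ is the Euclidean norm. Let $\Top_i(v)$ be the set of the $\min(i,d)$ coordinates where $|v|$ is largest, with ties broken by index. Put $\tail_i(v)=\|v|_{-\Top_i(v)}\|^2$, and $\tail_i(v)=\infty$ for $i<0$.

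\subsection{Points with Missing and Corrupted Coordinates}
Let $P$ be the input and $M_x=[d]\setminus\dom(x)$. By convention $x-c$ is zero on $M_x$, so $\cost(x,c)=\tail_b(x-c)$. For a tuple $C=(c_j)_{j\in[k]}$, let $\cost(x,C)=\min_j\cost(x,c_j)$ and $\cost(P,C)=\sum_{x\in P}\cost(x,C)$. The minimum $\OPT$ is attained, since it is the least of finitely many least-squares optima. Set
\[
h=\Delta+2b+1,\qquad T=k(2h+1).
\]
By appending zero coordinates we may assume $d\ge h$. We write $\poly$ for $(ks)^{\Oh(1)}$ and $\F$ for $(ks)^{\Oh(k(h+1/\eps))}$. Time $\F nd$ is within both (A) and (B). To \emph{guess} an object means to try all possibilities and keep the cheapest final solution.

\begin{observation}\label{obs:dual}
Let $\Phi_\lambda(x,c)=\sum_{r\in\dom(x)}\min\{(x_r-c_r)^2,\lambda\}-b\lambda$. This is a concave function of $\lambda\ge0$ with maximum $\cost(x,c)$. The maximum is attained at the $(b+1)$-th largest of the numbers $(x_r-c_r)^2$, and also whenever exactly $b$ of them exceed $\lambda$.
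\end{observation}
\begin{proof}
The right derivative is $|\{r:(x_r-c_r)^2>\lambda\}|-b$. At the stated values of $\lambda$, the $b$ largest terms cancel against $b\lambda$.
\end{proof}

\subsection{Comparing Two Solutions}\label{sec:compare}
Suppose we are given a solution $B$ of cost $\Gamma>0$. For the analysis, fix an optimal solution $C$ with clusters $P_1,\dots,P_k$, and let $n_j=|P_j|$. For $x\in P_j$, let $\beta_x$ be its cheapest center in $B$ and define
\begin{align*}
E_x&=\Top_b(x-c_j), & e_x&=(x-c_j)|_{-E_x}, & O_x&=M_x\cup E_x\cup\hat E_x,\\
\hat E_x&=\Top_b(x-\beta_x), & y_x&=(x-\beta_x)|_{-\hat E_x}, & \gamma_x&=\|e_x\|^2+\|y_x\|^2 .
\end{align*}
Then $\sum_x\gamma_x\le2\Gamma$. Since $c_j$ is optimal for the fixed sets $E_x$, we have $\sum_{x\in P_j}e_x=0$.

The \emph{anchor} $a_j$ is the center of $B$ minimizing $\rho_j^2=\tail_h(a_j-c_j)$, and $W_j=\Top_h(a_j-c_j)$. Outside $O_x$ we have $\beta_x-c_j=e_x-y_x$, and $|O_x|\le h$. Hence for every $x\in P_j$,
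\begin{equation}\label{eq:anchor}
\rho_j^2\le2\gamma_x,\qquad \bigl\|(\beta_x-a_j)|_{-(O_x\cup W_j)}\bigr\|^2\le8\gamma_x .
\end{equation}

\subsection{Deterministic Tools}\label{sec:tools}
Suppose the points have nonnegative weights of total at most $1$. If each point carries a number, the \emph{$\eta$-quantiles} are, for $i=1,2,\dots$, the least $v$ such that the numbers at most $v$ weigh at least $i\eta$. There are at most $1/\eta$ of them, weighted selection finds them in time $\Oh(n/\eta)$, and every interval of weight at least $\eta$ contains one. If each point \emph{names} at most $\ell$ coordinates, a coordinate is \emph{$\eta$-popular} when the points naming it weigh at least $\eta$. At most $\ell/\eta$ coordinates are $\eta$-popular.

We use the standard pairwise independent sample space. For a prime $\pi\ge N$ and a uniform \emph{seed} $(\alpha,\alpha')\in\mathbb Z_\pi^2$, let $U'_i=((\alpha+i\alpha')\bmod\pi)/\pi$ for $i\in[N]$. Adding independent uniform numbers from $[0,1/\pi)$ gives pairwise independent variables $U_i$, each uniform on $[0,1)$. Suppose that for each $i$, $[0,1)$ is cut into at most $Y$ half-open intervals. Then with probability at least $1-NY/\pi$, every $U_i$ lies in the same interval as $U'_i$. We analyze the $U_i$, while the algorithm enumerates the $U_i'$.

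The next lemma is the Frequent Directions algorithm~\cite{GLPW}. We include a version that needs no exact eigenvalues.

\begin{lemma}\label{lem:fd}
Given $n$ vectors $y_x\in\R^d$ with $\sum_x\|y_x\|^2=\Gamma$ and an integer $m\ge1$, one can compute in time $m^{\Oh(1)}nd$ an orthogonal projection $\Pi$ of rank at most $m$ such that the mean $\bar y$ of any nonempty subfamily $Q$ satisfies $|Q|\,\|\bar y-\Pi\bar y\|^2\le5\Gamma/m$.
\end{lemma}
\begin{proof}
Maintain a positive semidefinite matrix $S$ of rank at most $m$, written in an orthonormal basis of its range, and add the matrices $y_xy_x^\top$ one by one. Suppose the rank reaches $m+1$. Work inside the range, and let $\lambda$ be the least eigenvalue. Let $S^{-m}e$ be the longest column of $S^{-m}$ and let $q$ be its normalization. By Jensen's inequality, $q^\top S^{-1}q\ge(e^\top S^{-2m}e)^{1/(2m)}\ge1/(2\lambda)$.

Put $\alpha=1/(4q^\top S^{-1}q)\le\lambda/2$ and $S'=S-\alpha I$. Replace $S$ by $S'-qq^\top/(q^\top S'^{-1}q)$, which is positive semidefinite of rank $m$. The matrix we subtracted is positive semidefinite, with trace at least $m\alpha$ and norm at most $5\alpha$. So the sum of all subtracted matrices has norm at most $5\Gamma/m$. Let $\Pi$ project onto the final range. Every unit vector $\theta$ orthogonal to it has $\sum_x\langle\theta,y_x\rangle^2\le5\Gamma/m$, and Cauchy--Schwarz finishes the proof.
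\end{proof}

\begin{lemma}\label{lem:moments}
Given $n$ vectors $g_x\in\R^N$, $N\ge2$, with probability weights, and $0<\eta\le1/2$, one can select $N^{\Oh(\log(1/\eta))}$ of them in time $N^{\Oh(\log(1/\eta))}n$ so that the following holds for all $\theta\in\R^N$ and $\kappa>0$. If the vectors with $\langle g_x,\theta\rangle\ge2\kappa$ weigh at least $\eta$, then a selected vector has $|\langle g_x,\theta\rangle|\ge\kappa$.
\end{lemma}
\begin{proof}
Let $i$ be the least even integer with $i\ge\log_2(1/\eta)$. By Carath\'eodory's theorem, the weighted mean of the tensors $g_x^{\otimes i}$ is a convex combination of at most $N^i+1$ of them. We find these by inserting the tensors one at a time and eliminating affine dependencies. The mean of $\langle g_x,\theta\rangle^i$ is preserved, and it is at least $\eta(2\kappa)^i\ge\kappa^i$.
\end{proof}

\section{Finding a Safe Partial Solution}\label{sec:safe}

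This section proves two lemmas. The first drives the recursion.

\begin{lemma}\label{lem:halve}
There is a computable $G=(kh+1)^{\Oh(kh)}$ such that, in time $\F nd$, we can do the following.
\begin{itemize}
\item If $n\ge2G$, find $P'\subseteq P$ with $|P'|\le n/2$ and $\cost(P,C)\le120\,TG\,\cost(P',C)$ for every tuple $C$.
\item If $n<2G$, find a solution of cost at most $22\,TG\cdot\OPT$.
\end{itemize}
\end{lemma}

The second uses the notation of Section~\ref{sec:compare}.

\begin{definition}[\textbf{Safe tuple}]
Given a tuple $\bar u$ and $K\ge1$, a tuple $z$ is \emph{$K$-safe} if for every $j$ there is a vector $v_j$ with $\|v_j\|^2\le K\rho_j^2$ and $|z_j-c_j|\le|\bar u_j-c_j|+|v_j|$.
\end{definition}

\begin{lemma}\label{lem:safe}
Given $B$ and the anchors, we can list in time $\F nd$ at most $\F$ pairs $(\bar u,\mu)$. In each pair, $\bar u_j$ differs from $a_j$ in at most $h$ coordinates, and $\mu$ is a nonnegative weighting of $P$ with $\Gamma\le\mu(P)\le801T^2\Gamma$. One pair has the following properties:
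\begin{itemize}
\item $\bar u_j=a_j$ outside $W_j$, and $\mu_x\ge\gamma_x$ for all $x$;
\item $\cost(x,z)\le K\mu_x$ for every $x\in P$, every $K\ge 1$ and every $K$-safe tuple $z$.
\end{itemize}
\end{lemma}

\subsection{Overview of the Proof}
Like Eiben et al.~\cite{EFGLPS}, we start each center from a vector that is good on all but a few coordinates and repair these one at a time. Here we do not know which coordinates are bad, so we only keep a count of them, and reserve that many erasures at every point. This gives a computable, pessimistic estimate of the cost. A point whose estimate is far too large reveals a repair, much as in the branching algorithm for \textsc{Closest String}~\cite{GNR}.

\subsection{States and Moves}
A \emph{state} $\sigma$ consists, for each $j\in[k]$, of a vector $u_j\in\R^d$, a set $L_j\subseteq[d]$ of coordinates known to be bad, and a counter $w_j$. Initially $L_j=\emptyset$ and $w_j=\infty$. We call $j$ \emph{open} if $w_j<\infty$. There are four moves.
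\begin{itemize}
\item \emph{Open} a non-open $j$ at $a\in\R^d$: set $u_j=a$ and $w_j=h$.
\item \emph{Forget} at $j$, where $1\le w_j<\infty$: decrease $w_j$ by one.
\item \emph{Locate} $r\notin L_j$, where $1\le w_j<\infty$: decrease $w_j$ by one and add $r$ to $L_j$.
\item \emph{Write} a value $v$ at $r\in L_j$: set $u_{jr}=v$ and remove $r$ from $L_j$.
\end{itemize}
The last three moves decrease $2w_j+|L_j|$, so at most $T$ moves can be made in total. Define
\[
D_\sigma(x)=\min_{j\text{ open}}\ \tail_{\,b-w_j-|L_j\cap\dom(x)|}\bigl((x-u_j)|_{-L_j}\bigr),
\]
with $\min\emptyset=\infty$. If $j$ attains a finite minimum, then for every $z\in\R^d$ and every set $H$ with $|H|\le w_j$,
\begin{equation}\label{eq:sound}
\cost(x,z)\le2D_\sigma(x)+2\bigl\|(u_j-z)|_{-(H\cup L_j)}\bigr\|^2 .
\end{equation}
To see this, erase $H$, the set $L_j\cap\dom(x)$, and the coordinates dropped by the tail.

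A state reached after $t$ moves is \emph{$\tau$-close} to a tuple $C$ if each open $j$ has a \emph{hidden set} $H_j$, disjoint from $L_j$, with $|H_j|=w_j$ and $\|(u_j-c_j)|_{-(H_j\cup L_j)}\|^2\le4t\tau$. Put
\[
A=11T,\qquad N_j(x)=M_x\cup\Top_{b+h+10T}(x-u_j).
\]

\begin{lemma}\label{lem:progress}
Let $\sigma$ be $\theta$-close to a tuple $C$. If $\cost(x,c_j)\le\theta$ and $D_\sigma(x)>A\theta$, then one of the following holds:
\begin{itemize}
\item[\rm(a)] $j$ is not open;
\item[\rm(b)] $(u_{jr}-c_{jr})^2\le4\theta$ for some $r\in H_j$;
\item[\rm(c)] $N_j(x)$ contains some $r\in H_j$;
\item[\rm(d)] $(x_r-c_{jr})^2\le\theta$ for some $r\in L_j\cap\dom(x)$.
\end{itemize}
\end{lemma}
\begin{proof}
Suppose none holds, and let $E=\Top_b(x-c_j)$. Outside $E\cup H_j\cup L_j$, the vector $x-u_j$ has squared norm at most $2\theta+8T\theta\le10T\theta$. Let $r\in H_j$. Since (c) fails, $r\in\dom(x)$, and at least $10T$ entries of $|x-u_j|$ outside $E\cup H_j\cup L_j$ are at least as large as its $r$-th entry. So $(x_r-u_{jr})^2\le\theta$. Since (b) fails, $(x_r-c_{jr})^2>\theta$, and thus $r\in E$.

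Since (d) fails, also $L_j\cap\dom(x)\subseteq E$. Therefore $|E\setminus(H_j\cup L_j)|\le b-w_j-|L_j\cap\dom(x)|$. Dropping these coordinates gives $D_\sigma(x)\le10T\theta+h\theta\le A\theta$, a contradiction.
\end{proof}

Each of the cases (b)--(d) provides a move that keeps the state $\theta$-close. In (b) we forget and delete $r$ from $H_j$. In (c) we locate $r$ and delete it from $H_j$. In (d) we write at $r$ any value $v$ with $(v-c_{jr})^2\le\theta$.

\subsection{Proof of Lemma~\ref{lem:halve}}
We build a small subset that preserves the maximum cost. Such subsets were used for sum objectives in~\cite{VX,BJKW}.

For $X\subseteq P$, grow a tree of states from the initial state with all $u_j=0$. At a node $\sigma$, choose $x_\sigma\in X$ maximizing $D_\sigma$. The children come from all legal moves of these forms: open at $x_\sigma$, with missing entries set to zero; forget; locate some $r\in N_j(x_\sigma)$; write at $r\in L_j\cap\dom(x_\sigma)$ the $r$-th entry of $x_\sigma$. There are $(kh+1)^{\Oh(1)}$ children and the depth is at most $T$. Let $G$ be the resulting bound on the number of nodes, and let $X'$ be the set of all $x_\sigma$.

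Fix any $C$, let $\theta=\max_{x\in X'}\cost(x,C)$, and take a deepest $\theta$-close node $\sigma$. If $D_\sigma(x_\sigma)>A\theta$, then Lemma~\ref{lem:progress} gives a $\theta$-close child. In case (a), the hidden set is any $h$-set containing the missing and erased coordinates of $x_\sigma$. Hence $D_\sigma(x)\le A\theta$ for all $x\in X$, and \eqref{eq:sound} yields $\cost(x,C)\le30T\theta$ for all $x\in X$.

If $n\ge2G$, split $P$ into blocks $X$ with $2G\le|X|<4G$, and let $P'$ be the union of the sets $X'$. If $n<2G$, take $X=P$ and return the cheapest tuple $u$ in the tree. For optimal $C$, the node $\sigma$ above has $\cost(x,u)\le D_\sigma(x)\le A\cdot\OPT$ for all $x$. \qed

\subsection{Proof of Lemma~\ref{lem:safe}}
We grow a tree of pairs $(\sigma,\tau)$. The root is the initial state with $u_j=a_j$, and $\tau=0$. At a node, define for $\tau'\in[\tau,\infty]$
\[
\nu_x=\max\bigl\{0,\ \min\{D_\sigma(x)/A,\ \tau'\}-\tau\bigr\}.
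\]
If $\tau'=\infty$ gives $\nu(P)\le4\Gamma$, we use this value and call the node \emph{final}. Otherwise we choose $\tau'$ with $\nu(P)=4\Gamma$, which takes linear time by repeated median selection.

At a non-final node, weigh $x$ by $\nu_x/(4\Gamma)$ and let $\eta=1/(2kh)$. The children have threshold $\tau'$ and come from all legal moves of these forms: open $j$ at $a_j$; forget; locate a coordinate that is $\eta$-popular when $x$ names $N_j(x)$; write at $r$ an $\eta$-quantile of the specified entries $x_r$. The tree has at most $\F$ nodes.

For each final node, let $\lambda_x$ be the sum of $\nu_x$ over the path from the root to this node. We output its tuple $u$ as $\bar u$, together with $\mu_x=\|y_x\|^2+100T\lambda_x$. The path has at most $T+1$ nodes, which gives the bounds on $\mu(P)$.

\paragraph{A good path.} We claim that a non-final node $(\sigma,\tau)$ with $\sigma$ being $\tau$-close to the optimum $C$ has a $\tau'$-close child. Call $x$ a \emph{witness} if $\nu_x>\gamma_x$. As $\sum_x\gamma_x\le2\Gamma$, the witnesses weigh at least $1/2$. For a witness $x\in P_j$, the number $\theta=\tau+\gamma_x$ satisfies $\theta<\tau'$ and $D_\sigma(x)>A\theta$, so Lemma~\ref{lem:progress} applies.

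If some witness is in case (a), open $j$ with $H_j=W_j$. This is valid because $\rho_j^2\le2\gamma_x\le2\tau'$. If some witness is in case (b), forget. Otherwise every witness selects, through (c) or (d), one of at most $kh$ pairs $(j,r)$ with $r\in H_j\cup L_j$. Some pair is selected by weight at least $\eta$. If $r\in H_j$, then $r$ is popular and we locate it. If $r\in L_j$, then some quantile is within $\sqrt{\tau'}$ of $c_{jr}$ and we write it.

Following such children, we reach a final node. Along this path, $H_j\cup L_j$ starts as $W_j$ and only shrinks, and $u_j$ changes only inside it. So $\bar u_j=a_j$ outside $W_j$. Moreover, at each node $(\sigma,\tau)$ of the path, every open $j$ satisfies $\rho_j^2\le2\tau$, and $\bar u_j=u_j$ outside $H_j\cup L_j$.

\paragraph{Safety.} For $x\in P$, take the first node of the path with $D_\sigma(x)/A\le\tau'$. There $D_\sigma(x)$ is finite. The earlier values of $\nu_x$ add up to $\tau$, so $\lambda_x\ge\max\{\tau,D_\sigma(x)/A\}$. Let $j$ attain $D_\sigma(x)$ and let $z$ be $K$-safe. Outside $H_j\cup L_j$ we have $|u_j-z_j|\le2|u_j-c_j|+|v_j|$. By \eqref{eq:sound},
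\[
\cost(x,z_j)\le2A\lambda_x+2(32T+4K)\tau\le100TK\lambda_x\le K\mu_x .
\]
Finally, $C$ itself is $1$-safe. Hence $\|e_x\|^2\le100T\lambda_x$, and $\mu_x\ge\gamma_x$. \qed

\section{Improving a Safe Solution}\label{sec:improve}

In this section $(\bar u,\mu)$ is the good pair of Lemma~\ref{lem:safe}. The running times hold for every listed pair. Weights, quantiles and popularity refer to $p_x=\mu_x/\mu(P)$. Call $j$ \emph{rough} if $n_j\rho_j^2>\eps\Gamma/k$, and put $\Lambda=2k\mu(P)/(\eps\Gamma)\le\poly$. By \eqref{eq:anchor},
\begin{equation}\label{eq:rough}
p_x>\frac1{\Lambda n_j}\qquad\text{for every rough $j$ and every }x\in P_j .
\end{equation}

\subsection{Estimating Most Coordinates}

\begin{lemma}\label{lem:dense}
In time $\F nd$ we can list $\F$ tuples, one of which, $z$, is $K$-safe for $K=\Oh(k/\eps)$ and has the following property. There are sets $W'_j\subseteq W''_j$, equal unless $j$ is rough, with $|W'_j|\le3h$ and $|W''_j|\le3h+\lceil b/\eps\rceil$, such that
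\[
\sum_jn_j\bigl\|(z_j-c_j)|_{-W''_j}\bigr\|^2=\Oh(\eps\Gamma),\qquad
\sum_jn_j\bigl\|(z_j-c_j)|_{W''_j\setminus W'_j}\bigr\|_1^2=\Oh(b\Gamma).
\]
\end{lemma}

\begin{proof}
We adapt the sample-mean estimate of Inaba, Katoh, and Imai~\cite{IKI}. Let $t=\lceil1/\eps\rceil$, $N=\lceil t\Lambda\rceil$ and $m=\lceil5k/\eps\rceil$. Obtain $\Pi$ from Lemma~\ref{lem:fd} for the vectors $y_x$. Let $Z$ consist of
\begin{itemize}
\item the sets $\Top_{2h}(\beta-\beta')$ for $\beta,\beta'\in B$;
\item the coordinates where some $\bar u_j$ differs from $a_j$;
\item the coordinates that are $(\eps/\Lambda)$-popular when $x$ names $M_x$.
\end{itemize}
Then $|Z|\le\poly$. By \eqref{eq:rough}, a coordinate outside $Z$ is missing in at most $\eps n_j$ points of a rough cluster $P_j$.

\paragraph{Types and the sample.} Fix an orthonormal basis of the range of $\Pi$, and a number $\eta=1/\poly$ specified below. For each basis vector $\theta$, the $\eta$-quantiles of $\langle\theta,y_x\rangle$ cut the real line into \emph{cells}: the quantiles themselves, and open intervals of weight less than $\eta$. The \emph{type} of $x$ consists of $\beta_x$, the set $M_x\cap Z$, and the cells containing the numbers $\langle\theta,y_x\rangle$. There are at most $Y=k(|Z|+1)^\Delta(2/\eta+1)^m\le\F$ types.

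Bucket sort the points by type and lay them out on $[0,1)$ as intervals of lengths $p_x$. Take a prime $\pi$ between $10NY$ and $20NY$, and guess a seed. Let $x_i$ and $x'_i$ be the points at positions $U_i$ and $U'_i$. The algorithm sees only the $x'_i$.

\paragraph{The estimate.} Guess the sets $W_j\cap Z$, and disjoint sets $S_j\subseteq[N]$ of total size at most $10kt$. There are $\F$ guesses in all. Fix $j$. For a point $x$, let $Q_x$ consist of the $2b$ coordinates of $Z\setminus(M_x\cup W_j)$ where $|\beta_x-a_j|$ is largest, or of all of them if there are fewer. Let
\[
J_x=\bigl((M_x\cup W_j)\cap Z\bigr)\cup Q_x .
\]
This set depends only on $j$ and the type of $x$. Let $N_{jr}$ count the $i\in S_j$ with $r\notin J_{x'_i}$. If $N_{jr}<t/4$, set $z_{jr}=\bar u_{jr}$. Otherwise set
\[
z_{jr}=a_{jr}+\frac1{N_{jr}}\sum_{i\in S_j}\Bigl(\Pi y_{x'_i}+(\beta_{x'_i}-a_j)|_{-J_{x'_i}}\Bigr)_r .
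\]

We show that a random guess works with positive probability. If $j$ is not rough, take $S_j=\emptyset$ and $W'_j=W''_j=W_j$. Then $z_j=\bar u_j$, and $j$ contributes at most $\eps\Gamma/k$ to the first sum. From now on $j$ ranges over rough indices. If $x_i\in P_j$, put $i$ into $S_j$ with probability $t/(Nn_jp_{x_i})$, which is at most $1$ by \eqref{eq:rough}. Thus $\Pr[i\in S_j,\ x_i=x]=t/(Nn_j)$ for every $x\in P_j$, and the outcomes for different $i$ are pairwise independent.

\paragraph{Replacing $x'_i$ by $x_i$.} Call a cell \emph{wide} if, for some $j$, it contains a number of absolute value at most $\sqrt{10t\Gamma/n_j}$ and is longer than $\eps k^{-2}\sqrt{\Gamma/(mn_j)}$. The number of wide cells is at most $\poly$, independently of $\eta$. So we can choose $\eta$ such that each of the following events fails with probability at most $1/10$:
\begin{itemize}
\item no $x_i$ has a wide cell in its type;
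\item $x_i$ and $x'_i$ have the same type for all $i$;
\item $\sum_j|S_j|\le10kt$;
\item $\sum_jn_j\sum_{i\in S_j}\|y_{x_i}\|^2\le10t\Gamma$.
\end{itemize}
The last two bounds come from Markov's inequality. When all four events hold, $\|\Pi y_{x'_i}-\Pi y_{x_i}\|\le\eps k^{-2}\sqrt{\Gamma/n_j}$ for $i\in S_j$. Then $\zeta_j=\frac1t\sum_{i\in S_j}(\Pi y_{x'_i}-\Pi y_{x_i})$ satisfies $\sum_jn_j\|\zeta_j\|^2=\Oh(\eps\Gamma)$.

\paragraph{Bias and variance.} Let $o_j=(c_j-a_j)|_{-W_j}$, so that $\|o_j\|=\rho_j$. For $x\in P_j$, let
\[
g_x=\Pi y_x+(\beta_x-a_j-o_j)|_{-J_x},\qquad\text{and put}\quad \hat g_j=\frac1t\sum_{i\in S_j}g_{x_i}.
\]
By \eqref{eq:anchor} and the choice of $Z$, the vector $\beta_x-a_j$ has squared norm at most $8\gamma_x$ outside $Z$. The same bound holds on $Z\setminus J_x$, since dropping $Q_x$ is at least as good as dropping $E_x\cup\hat E_x$. So $\|g_x\|^2=\Oh(\gamma_x)$. Write $\Gamma_j=\sum_{x\in P_j}\gamma_x$, and denote averages over $P_j$ by a bar and the index $j$. Pairwise independence gives $n_j\E\|\hat g_j-\bar g_j\|^2=\Oh(\eps\Gamma_j)$.

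Outside $W_j$ we have
\[
g_x+(y_x-\Pi y_x)-e_x=y_x+(\beta_x-c_j)|_{-J_x}-e_x .
\]
There this vector vanishes on $M_x\cap Z$ and outside $O_x\cup Q_x$. So it can be written as $f_x+f'_x$, where $f_x$ has at most $4b$ nonzero entries, $f'_x$ is supported on $M_x\setminus Z$, and both have squared norm $\Oh(\gamma_x)$. Each coordinate is nonzero in at most $\eps n_j$ of the vectors $f'_x$. By Cauchy--Schwarz,
\[
n_j\|\bar f_j\|_1^2=\Oh(b\Gamma_j),\qquad n_j\|\bar f'_j\|^2=\Oh(\eps\Gamma_j).
\]
Since $\bar e_j=0$, Lemma~\ref{lem:fd} gives $n_j\|(\bar g_j-\bar f_j)|_{-W_j}\|^2=\Oh(\eps\Gamma_j+\eps\Gamma/k)$.

Let $W'_j$ consist of $W_j$ and the coordinates that lie in $M_x\cup Q_x$ for more than half of the points of $P_j$. Then $|W'_j|\le3h$. For $r\notin W'_j$ we have $\E N_{jr}\ge t/2$, so $\Pr[N_{jr}<t/4]\le8/t$ by Chebyshev's inequality. Recall that $n_j\rho_j^2\le2\Gamma_j$. By Markov's inequality, each of
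\begin{equation}\label{eq:markov}
\sum_jn_j\|\hat g_j\|^2=\Oh(\Gamma),\qquad
\sum_jn_j\sum_{r\notin W'_j}\Bigl((\hat g_j-\bar f_j)_r^2+\mathbf 1[N_{jr}<t/4]\,o_{jr}^2\Bigr)=\Oh(\eps\Gamma)
\end{equation}
fails with probability at most $1/10$. Fix an outcome in which all six events hold.

\paragraph{Conclusion.} Let $v_j=4(\hat g_j+\zeta_j)$. If $N_{jr}\ge t/4$, then $|z_{jr}-a_{jr}-o_{jr}|\le|v_{jr}|$. Here $a_{jr}+o_{jr}$ equals $c_{jr}$ if $r\notin W_j$, and equals $\bar u_{jr}$ if $r\in W_j\setminus Z$. For $r\in W_j\cap Z$ we have $N_{jr}=0$. Hence $|z_j-c_j|\le|\bar u_j-c_j|+|v_j|$. Since $n_j\|v_j\|^2=\Oh(\Gamma)$ and $j$ is rough, $z$ is $\Oh(k/\eps)$-safe.

By \eqref{eq:markov}, outside $W'_j$ we have $|z_j-c_j|\le4|\bar f_j|+\xi_j$ for vectors $\xi_j\ge0$ with $\sum_jn_j\|\xi_j\|^2=\Oh(\eps\Gamma)$. Obtain $W''_j$ by adding to $W'_j$ those $r\in\Top_{\lceil b/\eps\rceil}(\bar f_j)$ with $|\bar f_{jr}|>\xi_{jr}$. On the added coordinates $|z_j-c_j|\le5|\bar f_j|$, which gives the $\ell_1$ bound. The other bound follows from $\tail_i(\bar f_j)\le\|\bar f_j\|_1^2/(i+1)$.
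\end{proof}

\subsection{Candidate Values for the Remaining Coordinates}

\begin{lemma}\label{lem:sparse}
Given $z$ from Lemma~\ref{lem:dense}, we can compute in time $\poly\cdot nd$ sets $Z_j\subseteq[d]$, and candidate values for their coordinates, all $\poly$ in number, with the following property. There are a tuple $\tilde c$ and a set $P_0\subseteq P$ with $\mu(P_0)\le\eps^2\Gamma/k$ such that
\begin{itemize}
\item $\tilde c_j$ is obtained from $z_j$ by writing candidate values at some coordinates of $W''_j\cap Z_j$;
\item $|\tilde c_j-c_j|\le|z_j-c_j|$;
\item $\sum_{j\in[k]}\sum_{x\in P_j\setminus P_0}\cost(x,\tilde c_j)\le\OPT+\Oh(\eps\Gamma)$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose an integer $1/\eta\le\poly$ with $3\eta k(3h+\lceil b/\eps\rceil)\mu(P)\le\eps^2\Gamma/k$. For $x\in P_j$, safety and \eqref{eq:anchor} give $\|(x-z_j)|_{-(E_x\cup W_j)}\|^2\le15K\mu_x$. So every $r$ with $(x_r-z_{jr})^2>\eta\mu_x$ lies in $\Top_\ell(x-z_j)$, where $\ell=b+h+\lceil15K/\eta\rceil$. Let $Z_j$ be the set of $\eta$-popular coordinates when each $x\in P$ names $\Top_\ell(x-z_j)$. The candidate values at $r$ are the numbers $q+i\eta\sqrt\theta$, where $q$ is an $\eta$-quantile of the specified entries $x_r$, $\theta$ is an $\eta$-quantile of the numbers $\mu_x$, and $i$ is an integer with $|i|\le1/\eta$.

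Fix $r\in W''_j$, and let $X$ be the set of $x\in P_j$ with $r\in\dom(x)\setminus E_x$. We choose $\tilde c_{jr}$ so that
\begin{equation}\label{eq:coord}
(x_r-\tilde c_{jr})^2\le(x_r-c_{jr})^2+3\eta\mu_x
\end{equation}
for all $x\in X$ outside a set of weight at most $2\eta$. If $r\notin Z_j$, or if $X$ weighs at most $2\eta$, then $\tilde c_{jr}=z_{jr}$ will do.

Otherwise, for $i=1,2$, let $\theta_i$ be least such that $\{x\in X:\mu_x\le\theta_i\}$ weighs at least $i\eta$. The interval $[\theta_1,\theta_2]$ has weight at least $\eta$, so it contains a quantile $\theta$. The points of $X$ with $\mu_x\le\theta$ weigh at least $\eta$ and satisfy $|x_r-c_{jr}|\le\sqrt\theta$. So some quantile $q$ is within $\sqrt\theta$ of $c_{jr}$, and some candidate is within $\eta\sqrt\theta$. Let $\tilde c_{jr}$ be this candidate or $z_{jr}$, whichever is closer to $c_{jr}$. Then \eqref{eq:coord} holds whenever $\mu_x\ge\theta$, and the other points of $X$ weigh less than $2\eta$.

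Let $P_0$ collect all the exceptions. Let $c'_j$ equal $c_j$ on $W''_j$ and $z_j$ elsewhere. Since $\sum_{x\in P_j}e_x=0$,
\[
\sum_j\sum_{x\in P_j}\|(x-c'_j)|_{-E_x}\|^2\le\OPT+\sum_jn_j\|c'_j-c_j\|^2=\OPT+\Oh(\eps\Gamma).
\]
By \eqref{eq:coord} and the choice of $\eta$, replacing $c'_j$ by $\tilde c_j$ adds at most $\eps\Gamma$ outside $P_0$.
\end{proof}

\subsection{Many Small Corrections}

The next lemma is needed only for bound (B). A \emph{law} specifies the distribution of each coordinate of a random vector.

\begin{lemma}\label{lem:learn}
Let $z\in\R^d$, $\omega>0$, $Z\subseteq[d]$ and $\eta\le 1/2$, where $|Z|$ and $1/\eta$ are at most $\poly$. In time $2^{\Oh(s\log^3(ks))}nd$ we can list $2^{\Oh(s\log^3(ks))}$ laws of vectors $X\in[-\omega,\omega]^d$ supported on $Z$, with $\poly$ values per coordinate, such that the following holds. For every $\delta$ supported on $Z$ with $\|\delta\|_\infty\le\omega$ and $\|\delta\|_1\le s\omega$, some listed law has $\E\|X\|_1\le6s\omega$ and, whenever the coordinates of $X$ are pairwise independent,
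\[
\E\,\cost(x,z+X)\le\cost(x,z+\delta)+\Oh\Bigl(\omega\sqrt{\cost(x,z+\delta)+s\omega^2}\Bigr)
\]
for all $x\in P$ outside a set of weight at most $\eta$.
\end{lemma}

\begin{proof}
Scale so that $\omega=1$, and let $I=\max\{|Z|,2\}$ and $N=2I^2$. Rounding $\delta$ towards zero to multiples of $1/I$ moves it by at most $1$, and $\sqrt{\cost(x,\cdot)}$ is $1$-Lipschitz. So we may assume that the entries of $\delta$ are such multiples.

Our laws live on the same grid. We describe one by the numbers $q_{ri}=\Pr[X_r\ge i/I]\in(0,1)$, for $r\in Z$ and $-I<i\le I$, which are non-increasing in $i$. Let $q^*_{ri}=\mathbf 1[\delta_r\ge i/I]$. Note that
\begin{equation}\label{eq:l1}
I\,\E|X_r|=\sum_{i>0}q_{ri}+\sum_{i\le0}(1-q_{ri})\ \ge\ \sum_iq_{ri}(1-q_{ri}).
\end{equation}

\paragraph{Updates.} We use the relative entropy analysis of multiplicative weights (see~\cite{AHK}). Let
\[
\Psi(q)=-\sum_{r,i}\bigl(q^*_{ri}\ln q_{ri}+(1-q^*_{ri})\ln(1-q_{ri})\bigr)\ \ge 0 .
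\]
Start with $q_{ri}=1/N$ for $i>0$ and $q_{ri}=1-1/N$ for $i\le0$. Then $\Psi\le sI\ln N+2$.

To \emph{update by} a vector $g$ with $\|g\|_\infty\le1$, multiply each ratio $q_{ri}/(1-q_{ri})$ by $e^{-g_{ri}}$, and then sort each sequence $(q_{ri})_i$ into non-increasing order. The multiplication changes the term $(r,i)$ of $\Psi$ by $q^*_{ri}g_{ri}+\ln(1-q_{ri}+q_{ri}e^{-g_{ri}})$. Applying $e^a\le1+a+a^2$, for $|a|\le1$, to a centered Bernoulli variable shows that the logarithm is at most $-q_{ri}g_{ri}+q_{ri}(1-q_{ri})g_{ri}^2$. Sorting cannot increase $\Psi$, because $q^*$ is sorted. Hence $\Psi$ drops by at least
\[
\langle g,q-q^*\rangle-\|g\|_q^2,\qquad\text{where }\ \|g\|_q^2=\sum_{r,i}q_{ri}(1-q_{ri})g_{ri}^2 .
\]
Call the update \emph{useful} if this quantity is at least $I$. We compute the exponentials within a factor $e^{\pm1/N}$ by their Taylor series, which loses at most $1\le I/2$. Thus any sequence of useful updates has length $\Oh(s\log I)$.

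Suppose $\E\|X\|_1>6s$. Take $g_{ri}=1/2$ for $i>0$ and $g_{ri}=-1/2$ for $i\le0$. By \eqref{eq:l1} the drop is at least $I(\E\|X\|_1/4-s/2)\ge I$, so this update is useful. From now on let $\E\|X\|_1\le6s$.

\paragraph{The test defined by a point.} Fix $x$ and let $r$ range over $\dom(x)$, which has more than $b$ elements. Put $y=x-z$ and $Y_r=(y_r-X_r)^2$. Let $\lambda\ge0$ be least with $\sum_r\Pr[Y_r>\lambda]\le b$, and let $\phi=\E\,\Phi_\lambda(x,z+X)$.

Let $\kappa_r$ be $1$ if $Y_r<\lambda$, be $0$ if $Y_r>\lambda$, and be a common constant in $[0,1]$ if $Y_r=\lambda$. By the minimality of $\lambda$, we can choose this constant so that $V=\sum_r(1-\kappa_r)$ has mean $b$. Then $\phi=\sum_r\E[\kappa_rY_r]\ge0$.

\begin{claim}\label{cl:round}
$\sqrt\lambda\le\sqrt\phi+2$ and $\E\,\cost(x,z+X)\le\phi+\Oh(\sqrt{\phi+b})$.
\end{claim}
\begin{cProof}
Let $a$ be the $(b+1)$-th largest $|y_r|$, and let $\lambda'$ be the $(b+1)$-th largest $Y_r$. Since $|X_r|\le1$, both $\sqrt\lambda$ and $\sqrt{\lambda'}$ are within $1$ of $a$. Over the $b+1$ coordinates with the largest $|y_r|$, the numbers $\E\kappa_r$ sum to at least $1$. So $\sqrt\phi\ge a-1$, which gives the first inequality.

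The number $V-b$ is a supergradient of $\Phi_\lambda(x,z+X)$ with respect to $\lambda$. By Observation~\ref{obs:dual},
\[
\cost(x,z+X)\le\Phi_\lambda(x,z+X)+|\lambda'-\lambda|\,|V-b| .
\]
Here $|\lambda'-\lambda|\le4(a+1)$ and $(\E|V-b|)^2\le\sum_r\mathrm{Var}\,\kappa_r$. The last sum is at most $\E V=b$, which settles the case $a<6$. If $a\ge6$ and $\kappa_r$ is not constant, then $|y_r|\ge a-2$, and so $Y_r\ge a^2/4$ always. As $\mathrm{Var}\,\kappa_r\le\E\kappa_r$, the sum is then at most $4\phi/a^2$.
\end{cProof}

Let $\ell_r(v)=\min\{(y_r-v)^2,\lambda\}$ and $g_{ri}=\ell_r(i/I)-\ell_r((i-1)/I)$, with $g_{ri}=0$ for $r\in M_x$. Telescoping and Observation~\ref{obs:dual} give
\begin{equation}\label{eq:test}
\langle g,q-q^*\rangle=\phi-\Phi_\lambda(x,z+\delta)\ \ge\ \phi-\cost(x,z+\delta).
\end{equation}

\begin{claim}\label{cl:norm}
The vector $\hat g_x=I\,g/(15\sqrt{\phi+s})$ satisfies $\|\hat g_x\|_\infty\le1$ and $\|\hat g_x\|_q^2\le I$.
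\end{claim}
\begin{cProof}
We have $|g_{ri}|\le2\min\{\sqrt\lambda,|y_r|+1\}/I$, so the first bound follows from Claim~\ref{cl:round}. By \eqref{eq:l1}, the coordinates with $|y_r|<2$ contribute at most $36\,\E\|X\|_1/I\le216s/I$ to $\|g\|_q^2$.

Suppose $y_r\ge2$ and $g_{ri}\ne0$. Then $X_r\ge i/I$ implies $Y_r<\lambda$, so $q_{ri}\le\E\kappa_r$. Symmetrically, if $y_r\le-2$ and $g_{ri}\ne0$, then $1-q_{ri}\le\E\kappa_r$. In both cases $Y_r\ge y_r^2/4$, and $r$ contributes at most $2I(3|y_r|/I)^2\,\E\kappa_r\le72\,\E[\kappa_rY_r]/I$. Altogether $\|g\|_q^2\le216(\phi+s)/I$.
\end{cProof}

\paragraph{The list.} Grow a tree of laws of depth $\Oh(s\log I)$ and list all its nodes. A node with $\E\|X\|_1>6s$ has one child, given by the useful update above. At any other node, compute the vectors $\hat g_x$, which do not depend on $\delta$, and apply Lemma~\ref{lem:moments} to them. The children are the updates by $\pm\hat g_x$ for the selected $x$. There are $2^{\Oh(\log^2(ks))}$ children, so the size and time bounds hold.

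Follow useful updates from the root until we reach a node that has none. There $\E\|X\|_1\le6s$, and by Claim~\ref{cl:norm} every selected $x$ has $|\langle\hat g_x,q-q^*\rangle|<2I$. By Lemma~\ref{lem:moments}, all $x$ outside a set of weight $\eta$ have $\langle\hat g_x,q-q^*\rangle<4I$. For these points, \eqref{eq:test} gives $\phi\le\cost(x,z+\delta)+60\sqrt{\phi+s}$. In particular $\phi=\Oh(\cost(x,z+\delta)+s)$. Claim~\ref{cl:round} and $b\le s$ complete the proof.
\end{proof}

\section{The Algorithm}

\begin{lemma}\label{lem:step}
Given a solution of cost $\Gamma$, we can deterministically find one of cost at most $\OPT+\eps\Gamma$ within each of the time bounds {\rm(A)} and {\rm(B)}.
\end{lemma}

\begin{proof}
We may assume $\Gamma>0$. By rescaling $\eps$, it suffices to reach $\OPT+\Oh(\eps\Gamma)$. Guess the anchors, the pair from Lemma~\ref{lem:safe} and the tuple $z$ from Lemma~\ref{lem:dense}, and apply Lemma~\ref{lem:sparse}.

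\paragraph{Bound (A).} Guess $\tilde c$, for which there are $\poly^{\,k(3h+\lceil b/\eps\rceil)}$ possibilities. It is $K$-safe, so the points of $P_0$ cost at most $K\mu(P_0)=\Oh(\eps\Gamma)$. The other points are covered by Lemma~\ref{lem:sparse}.

\paragraph{Bound (B).} Let $b\ge1$, since otherwise (A) implies (B). Obtain $z'_j$ from $z_j$ by copying $\tilde c_j$ on $W'_j$ and on $\Top_s((\tilde c_j-z_j)|_{-W'_j})$. The tuple $z'$ is $K$-safe, and we guess it among $\poly^{\,k(3h+s)}$ possibilities. Let $\delta_j=\tilde c_j-z'_j$. It is supported on $Z_j$ and vanishes unless $j$ is rough.

For rough $j$, we guess a number $R_j$ between $R_j^*$ and $2R_j^*$, where
\[
R_j^*=\max\Bigl\{\sqrt{\Gamma/(kn_j)},\ \ 2\bigl\|(z_j-c_j)|_{W''_j\setminus W'_j}\bigr\|_1\big/\sqrt b\Bigr\}.
\]
By Lemma~\ref{lem:dense}, $\sum_jn_jR_j^2=\Oh(\Gamma)$. There are only $\poly$ candidates to try. Indeed, at least half of the points of $P_j$ have $p_x\le2/n_j$, so by \eqref{eq:rough} some $\frac1{2\Lambda}$-quantile $\hat p$ of the numbers $p_x$ lies in $[1/(\Lambda n_j),2/n_j]$. Thus $R_j^*$ is within a factor $\poly$ of $\sqrt{\Gamma\hat p}$.

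Put $\omega_j=\sqrt b\,R_j/s$. Since $|\tilde c_j-z_j|\le2|z_j-c_j|$, we have
\[
\|\delta_j\|_1\le s\omega_j,\qquad\|\delta_j\|_\infty\le\omega_j,\qquad\omega_j\le\eps R_j,\qquad s\omega_j^2\le R_j^2 .
\]
Apply Lemma~\ref{lem:learn} to $z'_j$, $\omega_j$ and $Z_j$ with $\eta=\eps^2\Gamma/(k^2\mu(P))$, and guess the good law $X_j$. Set $X_j=0$ if $j$ is not rough. Add the exceptional points to $P_0$, so that now $\mu(P_0)\le2\eps^2\Gamma/k$. For rough $j$ and $x\in P_j\setminus P_0$,
\[
\E\,\cost(x,z'_j+X_j)\le\cost(x,\tilde c_j)+\Oh(\eps)\bigl(\cost(x,\tilde c_j)+R_j^2\bigr).
\]
Hence the points outside $P_0$ cost at most $\OPT+\Oh(\eps\Gamma)$ in expectation.

The tuple $z'+X$ is $K'$-safe for $K'=2K+2\sum_{j\text{ rough}}\|X_j\|^2/\rho_j^2$. Since $\E\|X_j\|^2\le6R_j^2$ and $\rho_j^2>\eps\Gamma/(kn_j)$, we have $\E K'=\Oh(k/\eps)$. By Lemma~\ref{lem:safe}, the expected cost of $P_0$ is $\Oh(\eps\Gamma)$.

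Finally, generate the $\poly$ random coordinates from the variables $U_i$ of Section~\ref{sec:tools}, by cutting $[0,1)$ according to their laws. For a large enough prime $\pi\le\poly$, the $U'_i$ give the same vectors with probability at least $1-\eps$. Costs are nonnegative, so one of the $\pi^2$ seeds gives a tuple of cost at most $(\OPT+\Oh(\eps\Gamma))/(1-\eps)=\OPT+\Oh(\eps\Gamma)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We first compute a $2$-approximation recursively, using Lemma~\ref{lem:halve}. If $n<2G$, the lemma gives a $22TG$-approximation. Otherwise we compute a $2$-approximation for $P'$. Since $P'\subseteq P$, it is a $240TG$-approximation for $P$. In both cases, $\Oh(\log(TG))$ applications of Lemma~\ref{lem:step} with parameter $1/4$ bring the cost down to at most $2\,\OPT$. The number of points halves at each level, so the total time stays within the stated bound. One more application of Lemma~\ref{lem:step}, with parameter $\eps/2$, gives cost at most $(1+\eps)\OPT$.
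\end{proof}

\section{Lower Bounds}

ETH~\cite{IP} implies that $3$-SAT on $N$ variables cannot be solved in time $2^{o(N)}$. Gap-ETH~\cite{Din,MR} implies the same for distinguishing satisfiable formulas with $\Oh(N)$ clauses from those in which every assignment violates some fixed fraction of the clauses.

\begin{proof}[Proof of Theorem~\ref{th:lower}(i)]
As in~\cite{LMS}, we encode information in permutations. Given a formula on $N$ variables, let $Q=2^\ell$, $q=Q^2$, $b=9q$ and $k=\lceil b^\gamma\rceil$, where $\ell\ge1$ is least with $kq\ell/2\ge N$. Then $kb\log(kb)=\Oh(N)$. Make three copies of every variable, one in each of three colors, and force them to be equal by $2$-clauses. Using color $i$ for the $i$-th literal of each original clause, we ensure that the literals of every clause have distinct colors.

\paragraph{Encoding.} Each $j\in[k]$ owns one \emph{block} of $q$ coordinates per color, and each block is identified with the plane $\mathbb F_Q^2$. Distribute the variables of each color among its $k$ blocks, and within a block among the \emph{symbols} $1,\dots,q/2$, with at most $\ell$ variables per symbol. Give each symbol one of $Q$ directions, with $Q/2$ symbols per direction, and label the lines of each direction by $\{0,1\}^\ell$. A bijection from a block to $[q]$ encodes an assignment: the variables of a symbol read the label of the line, in its direction, through its position.

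Every assignment is encoded by some bijection. Indeed, choose a line for each symbol. A set of symbols using $D\le Q$ directions has at most $DQ/2$ members, and their lines cover at least $DQ-\binom D2\ge DQ/2$ positions. So Hall's theorem applies.

A \emph{test} is a set of pairs (coordinate, value in $[q]$), and it is \emph{passed} if some listed coordinate holds its listed value. For each block and each value in $[q]$, we take the test saying that the value occurs in the block. For each clause, we take the test saying that one of its symbols occurs at a position that satisfies it. In every test the coordinates are distinct and have at most three owners. All tests can be passed simultaneously if and only if the formula is satisfiable.

\paragraph{The instance.} We first allow missing entries and an individual erasure budget for each point. Add one label coordinate. Base point $j$ has budget $0$, is missing on the blocks of $j$, has label $j$, and is $0$ elsewhere. The point of a test with $i$ pairs has budget $i-1$ and carries the listed values. It is missing on the label and on the remaining coordinates of the owners involved, and is $0$ elsewhere.

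In a solution of cost zero, the base points force, after renumbering, that center $j$ vanishes on all blocks that it does not own. A test point of cost zero agrees with some center on a listed pair, and this center must own the coordinate. So all tests are passed. Conversely, given values that pass all tests, let center $j$ have these values on its blocks, label $j$, and $0$ elsewhere. This solution has cost zero.

For every point, the budget plus the number of missing entries is at most $b$. Add $b$ zero coordinates, and make some of them missing so that this sum is exactly $b$. Replace each point by $kb+1$ copies with budget $b$, where the $i$-th copy has $-i$ in place of every missing entry. For any $k$ centers, some copy agrees with no center on any of these entries. So all copies have cost zero exactly when the original does. The reduction takes polynomial time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lower}(ii)]
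We first build a discrepancy instance from signed sums of set-splitting constraints, in the spirit of Charikar, Newman, and Nikolov~\cite{CNN}.

\paragraph{Equations.} Encode truth values by $\pm1$. Replace a clause with literals $l_1,l_2,l_3$ by the equations $l_1+l_2+y+y'=0$ and $-y+l_3+f+y''=0$, where $y,y',y''$ are fresh $\pm1$ variables and $f$ is a global one. They can be satisfied unless $l_1=l_2=l_3=f$. By symmetry, $f$ may be read as false.

Give every occurrence of a variable its own copy. As in~\cite{PY}, tie the copies by equalities along a bounded-degree graph of edge expansion at least $1$. Express an equality $v=v'$ by $v-v'+y+y'=0$ and $v-v'-y-y'=0$, with fresh $y,y'$. Switching all copies to their majority value, and satisfying these equalities, does not increase the number of violations. We obtain $\Theta(N)$ equations, each on four distinct variables, with $\Oh(1)$ occurrences per variable. Either all can be satisfied, or every assignment violates $\Omega(N)$ of them.

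\paragraph{The instance.} Take an even $b=\Theta(N^{2\gamma/(2+\gamma)})$, so that $b=o(N)$. Greedily split the equations into groups of $b/2$ equations on disjoint variables, and discard the $\Oh(b)$ left over. The coordinates are the variables still in use. For each group and each of the $2^{b/2}$ signed sums of its equations, the coefficient vector of the sum is an input point. It has $2b$ entries $\pm1$ and is zero elsewhere. There are $2^{o(N)}$ points.

Let $x$ be a uniformly random input point. Put $u_r=\Pr[x_r=1]=\Pr[x_r=-1]=\Theta(b/N)$ and $u=\min_ru_r$. We may assume $u_r\le1/10$. We have $\E\,\Phi_1(x,c)=\sum_r\psi_r(c_r)-b$, where $\psi_r(v)=\E\min\{(x_r-v)^2,1\}$. Explicitly,
\[
\psi_r(v)=(1-u_r)v^2-2u_r|v|+2u_r\quad\text{for }|v|\le1,
\]
and $\psi_r(v)\ge\psi_r(1)$ for $|v|>1$. So $\psi_r$ is minimized at $|v|=w_r:=u_r/(1-u_r)$. The minimum of $\E\,\Phi_1(x,c)$ is $\Phi^*=b-\sum_ru_rw_r\in[b/2,b]$.

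\paragraph{Completeness.} If $\sigma\in\{\pm1\}^d$ satisfies all equations, take $c_r=w_r\sigma_r$. Every point has $\langle x,\sigma\rangle=0$, so exactly $b$ of the numbers $(x_r-c_r)^2$ exceed $1$. By Observation~\ref{obs:dual}, the average cost is $\Phi^*$.

\paragraph{Soundness.} Suppose every assignment violates $\Omega(N)$ equations. Take any $c$ and let $\sigma\in\{\pm1\}^d$ be its sign vector. Call $r$ \emph{weak} if $|c_r|<u/2$, and let $W(x)$ count the weak coordinates in the support of $x$. For weak $r$, the value $\psi_r(c_r)$ exceeds its minimum by at least $uu_r/5$. Therefore
\[
\E\,\Phi_1(x,c)\ge\Phi^*+\tfrac u{10}\,\E W(x).
\]
At least $b-\langle x,\sigma\rangle/2-W(x)$ coordinates have $(x_r-c_r)^2\ge1+u$. Hence $\Phi_{1+u}-\Phi_1\ge u(-\langle x,\sigma\rangle/2-W(x))$. Since the cost is at least both $\Phi_1$ and $\Phi_{1+u}$,
\[
\cost(x,c)\ge\Phi_1(x,c)+\tfrac u{10}\bigl(\tfrac12\max\{0,-\langle x,\sigma\rangle\}-W(x)\bigr).
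\]
The input is symmetric under negation, so the average cost is at least $\Phi^*+\frac u{40}\E|\langle x,\sigma\rangle|$.

In a group with $v\le b/2$ violated equations, Khintchine's inequality shows that the mean of $|\langle x,\sigma\rangle|$ is $\Omega(\sqrt v)=\Omega(v/\sqrt b)$. The average of $v$ over the groups is $\Omega(b)$. So the average cost is at least $\Phi^*+\Omega(u\sqrt b)=(1+\Omega(\sqrt b/N))\Phi^*$.

A $(1+\eps)$-approximation with a suitable $\eps=\Theta(\sqrt b/N)$ thus separates the two cases. Here $\sqrt b/\eps=\Theta(N)$ and $b=\Theta(\eps^{-\gamma})$.
\end{proof}

\section{Concluding Remarks}

We showed that a linear-time approximation scheme for $k$-means on damaged data needs neither randomness nor the positions of the damage. Several questions remain.

Our lower bounds treat the terms $kb$ and $\sqrt b/\eps$ separately. We have not proved that the product $k\sqrt b/\eps$ is necessary when all three parameters grow. We also do not know whether the factor $\log^3(ks)$ in bound (B) can be reduced to a single logarithm.

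Lemma~\ref{lem:dense} relies on an optimal center being the mean of the entries that are kept. It would be interesting to determine the right exponent for $k$-median with corrupted entries, where this property fails.

\end{document}
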